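\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Int}{Int}

\title[The BF type invariant without weights]{The Bauer--Furuta type invariant for 4-manifolds with contact boundary, without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
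Iida refined Kronheimer--Mrowka's invariant of a 4-manifold $X$ with contact boundary and $H^1(X,\partial X;\R)=0$ to a stable homotopy class. We give a short construction of this class in unweighted Sobolev spaces. It uses a gauge condition, involving the phase of the spinor, for which gauge fixing is a linear equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact 4-manifold whose boundary carries a contact structure $\xi$, and let $X^+$ be the result of attaching an almost K\"ahler cone to $\partial X$. By counting solutions of the Seiberg--Witten equation on $X^+$, Kronheimer and Mrowka \cite{KM97} defined an integer $\m(X,\xi,\s)$, up to sign. Here $\s$ lies in the set $\spinc(X,\xi)$ of isomorphism classes of $\spinc$ structures on $X^+$ extending the canonical one on the cone. We write $d(\s)$ for the virtual dimension of the moduli space. This paper gives a simpler proof of the following theorem of Iida.

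\begin{thm}[\cite{Iida}]\label{main}
Let $X$ be a smooth compact connected oriented 4-manifold with contact boundary $(\partial X,\xi)$, and assume $H^1(X,\partial X;\R)=0$. Finite dimensional approximation of the Seiberg--Witten equation on $X^+$ assigns to every $\s\in\spinc(X,\xi)$ a class
\[
\Psi(X,\xi,\s)\in\pi^{st}_{d(\s)}(S^0),
\]
defined up to sign, which depends only on $(X,\xi,\s)$. If $d(\s)=0$, its degree is $\pm\m(X,\xi,\s)$.
\end{thm}

The non-vanishing theorem for weak symplectic fillings follows at once (Corollary \ref{filling}). We also check that our class equals Iida's (Theorem \ref{comparison}). Hence the connected sum formula of \cite{Iida}, which we do not reprove, applies to it.

The method of Furuta and Bauer \cite{Fur01,BF04} requires a global slice, a Fredholm linear part and a compact nonlinear part. On $X^+$ these are hard to arrange together. The gauge condition of \cite{KM97} gives a Fredholm operator but is only known to be a local slice, and the quadratic term is not compact. Iida therefore passes to exponentially weighted spaces and a weighted Coulomb gauge. His proof uses multiplication, embedding, Fredholm and compactness theorems with weights, a weighted Hodge decomposition, an $L^2$ cohomology theorem from \cite{HHM04}, and a second Fredholm theorem for the new gauge condition. The later construction of Iida and Taniguchi \cite{IT} takes the same route.

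We replace these steps by two observations.

\begin{enumerate}
\item Write a configuration as $(A_0+ia,\Phi)$, where $(A_0,\Phi_0)$ is the canonical configuration on the cone. The gauge condition of \cite{KM97} is $d^*a=\Imag\langle\Phi,\Phi_0\rangle$. We replace the imaginary part by the argument:
\[
d^*a=\chi\arg\langle\Phi,\Phi_0\rangle .
\]
The cut-off $\chi$ is supported so far out that the argument is defined for every solution. The gauge transformation $e^{if}$ adds $f$ to the argument. So gauge fixing amounts to inverting the positive operator $d^*d+\chi$, and the slice is global. The linearization differs from that of \cite{KM97} by a compact operator, so it is Fredholm.
\item The nonlinear part is not compact, but its derivative at each point is. This is enough for finite dimensional approximation, provided we work in a small neighborhood of the zero set instead of a large ball.
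\end{enumerate}

Our only gauge-theoretic input is the analysis by which Kronheimer and Mrowka define $\m$ and show that it is an invariant (Theorem \ref{KM}). This is also the starting point of \cite{Iida}.

Both observations have relatives. The phase of the spinor is used to choose a gauge on the end in the decay estimates of \cite{KM97,MR06}. Equating the divergence of the connection with a multiple of the phase is familiar in physics as the $R_\xi$ gauge for a Stueckelberg field; see \cite{RR04}. Lemma \ref{key} is an instance of the approximation-properness of Browder and Petryshyn \cite{BP69}. Stable homotopy classes of Fredholm maps go back to \v{S}varc \cite{Sva64}; see \cite{RT} for the general theory.

Section 2 fixes notation and states the results of \cite{KM97}. Section 3 constructs $\Psi$ and proves its invariance. Section 4.1 computes the degree, which completes the proof of Theorem \ref{main}. Weighted spaces and results of \cite{Iida} occur only in Section 4.2, where the two constructions are compared.

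\section{Settings}

\subsection{Geometric settings}\label{geometry}

We use the setting of \cite{KM97}. Let $X$ be as in Theorem \ref{main}, with $\xi$ oriented and compatible with the boundary orientation. Choose a positive contact form $\theta$ and a positively oriented complex structure $J$ on $\xi$. Put
\[
E_T=[T,\infty)\times\partial X\quad(T\ge1),\qquad X^+=X\cup E_1 .
\]
The cone $E_1$ has the almost K\"ahler structure
\[
\omega_0=\tfrac12d(t^2\theta),\qquad g_0=dt^2+t^2\bigl(\theta^2+\tfrac12d\theta(\cdot,J\cdot)|_\xi\bigr).
\]
This determines a $\spinc$ structure, a positive spinor $\Phi_0$ of length one, and a $\spinc$ connection $A_0$ with $D^+_{A_0}\Phi_0=0$. Given $\s\in\spinc(X,\xi)$, with spinor bundles $S^\pm$ and Clifford multiplication $\rho$, extend $g_0$, $A_0$ and $\Phi_0$ smoothly over $X^+$. Choose also a perturbation $\eta$ as in \cite{KM97}, that is, an imaginary self-dual 2-form decaying exponentially in $C^r$ for a large $r$. The choice $\eta=0$ is allowed. We call all these choices the \emph{data}.

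Any two sets of data are joined by a smooth path, parametrized by $s\in[0,1]$, since each choice is made in a contractible space. Dilations of the cone rescale $g_0$ and $\omega_0$ and preserve $(A_0,\Phi_0)$. Along a path we identify the bundles of forms and spinors by a smooth family of fiberwise isometries commuting with dilations on the cone. In dilation-invariant orthonormal frames, the coefficients of the geometric differential operators below are then sums of smooth functions on $[0,1]\times\partial X$ times nonpositive powers of $t$. Hence the Sobolev spaces do not depend on $s$, and these operators are norm continuous in $s$.

\subsection{Sobolev spaces on $X^+$}

The spaces $L^2_k$ are defined, without weights, using $A_0$ and the Levi-Civita connection. Since $X^+$ and $A_0$ have bounded geometry, the Sobolev and interior elliptic estimates hold uniformly on balls of a fixed radius. They can therefore be summed over $X^+$.

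\begin{lem}\label{sobolev}
Let $k\ge4$.
\begin{enumerate}
\item Multiplication $L^2_k\times L^2_k\to L^2_k$ is continuous, and $L^2_k$ embeds in the space of continuous sections vanishing at infinity.
\item A bundle map $m$ of class $L^2_k$ defines compact operators $L^2_k\to L^2_{k-1}$ and $L^2_{k+1}\to L^2_k$, of norm $O(\|m\|_{L^2_k})$.
\item Let $z\in1+L^2_k$ be a nowhere zero function on $X^+$ or on $E_T$. Then $z^{-1}\in1+L^2_k$, and a continuous logarithm of $z$ which tends to $0$ at infinity lies in $L^2_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing the local estimates gives (1), and hence the norm bounds in (2). For compactness, approximate $m$ by compactly supported maps and use Rellich's lemma. In (3), the two functions are locally smooth functions of $z$. Far out, where $z-1$ has small $L^2_k$ norm, they are given by convergent power series.
\end{proof}

\subsection{Analytic settings}

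Fix an integer $l\ge4$. For Theorem \ref{main} one can take $l=4$ once and for all; other values give the same class by Lemma \ref{norms}. Consider the real Hilbert spaces
\[
V=L^2_l(\Lambda^1\oplus S^+),\qquad W=L^2_{l-1}(i\Lambda^+\oplus S^-\oplus\R).
\]
A point $x=(a,\phi)\in V$ stands for the configuration $(A,\Phi)=(A_0+ia,\Phi_0+\phi)$. The Seiberg--Witten equation is $\F(x)=0$, where
\[
\F(x)=\bigl(id^+a-\rho^{-1}(\Phi\Phi^*-\Phi_0\Phi_0^*)_0-\eta,\ D^+_A\Phi\bigr).
\]
This is a quadratic polynomial in $x$, and $\cD_x\F-\cD_0\F$ is a bundle map of class $L^2_l$ depending linearly on $x$.

The gauge group $\G=\{u:X^+\to U(1)\mid 1-u\in L^2_{l+1}\}$ acts by $u\cdot(A,\Phi)=(A-u^{-1}du,u\Phi)$, and the moduli space is $\M=\F^{-1}(0)/\G$. We take Hermitian products to be linear in the first variable. The infinitesimal action at $x$ and its formal adjoint are
\[
\delta_xf=(-df,if\Phi),\qquad \delta_x^*(b,\psi)=-d^*b+\Imag\langle\psi,\Phi\rangle .
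\]
Put $Q_x=(\cD_x\F,\delta_x^*):V\to W$. By Lemma \ref{sobolev}, $Q_x-Q_0$ is compact.

\begin{thm}[{Kronheimer--Mrowka \cite[Theorems 2.4 and 3.3, Section 3(iii)]{KM97}}]\label{KM}
\leavevmode
\begin{enumerate}
\item $Q_0$ is Fredholm, of index $d(\s)=\langle e(S^+,\Phi_0),[X,\partial X]\rangle$.
\item $\M$ is compact. So is the parametrized moduli space $\bigcup_{s\in[0,1]}\{s\}\times\M_s$ of a smooth path of data.
\item For generic $\eta$, the operator $Q_x$ is surjective at every solution $x$.
\end{enumerate}
\end{thm}

The parametrized statement in (2) is the compactness behind the invariance of $\m$. It has the same proof as the unparametrized one, because the estimates of \cite[Section 3(iii)]{KM97} involve only bounds on the data which are uniform along a path. See also \cite[Section 2.2]{MR06} for uniform estimates, and \cite[Section 3]{IKMT} and \cite[Section 5.2]{ME} for families.

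We recall the definition of $\m$ when $d(\s)=0$. Take $\eta$ generic and orient the line bundle $\det Q$ over $V$. At a solution $x$ the operator $Q_x$ is invertible, so $\det Q_x$ also has a canonical orientation. Let $\varepsilon(x)=\pm1$ compare the two. Then
\[
\m(X,\xi,\s)=\sum_{[x]\in\M}\varepsilon(x).
\]

The hypothesis on $H^1$ enters only through the next lemma.

\begin{lem}\label{log}
$\G=\{e^{if}\mid f\in L^2_{l+1}(X^+;\R)\}$.
\end{lem}

\begin{proof}
Each $e^{if}$ lies in $\G$ by Lemma \ref{sobolev}(1). Conversely, $u\in\G$ extends by $1$ to the one-point compactification of $X^+$, which is homotopy equivalent to $X/\partial X$. The group $H^1(X,\partial X;\Z)$ is torsion free, hence zero. So $u$ has a continuous logarithm vanishing at infinity, and Lemma \ref{sobolev}(3) applies.
\end{proof}

\section{Construction}

We first add a gauge condition to $\F$, obtaining a map $\mu$ whose zero set is a copy of $\M$. We then attach a stable homotopy class to every map of this kind.

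\subsection{The global slice theorem}

For $x\in V$ put $z(x)=\langle\Phi,\Phi_0\rangle\in1+L^2_l$, and let
\[
U_T=\{x\in V\mid z(x)\text{ has no zero on }E_T\}.
\]
By Lemma \ref{sobolev}(1), these gauge invariant sets are open, and they increase to $V$ as $T\to\infty$. Since $\M$ is compact, we can fix $T$ so that $U=U_T$ contains every solution. Fix also a smooth function $\chi:X^+\to[0,1]$ which is supported in $E_T$ and equals $1$ outside a compact set.

For $x\in U$, the function $z(x)$ has a unique continuous argument on $E_T$ tending to $0$ at infinity: take the principal value far out, and continue it inward along the rays of the cone. Denote it by $\arg z(x)$. It lies in $L^2_l(E_T)$ by Lemma \ref{sobolev}(3). Define
\[
\gamma:U\to L^2_{l-1}(X^+;\R),\qquad \gamma(x)=-d^*a+\chi\arg z(x).
\]

\begin{prop}[The global slice theorem]\label{slice}
Every gauge orbit in $U$ meets $\gamma^{-1}(0)$ exactly once. The point of intersection is given by the continuous map
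\begin{equation}\label{retraction}
x\longmapsto e^{if}\cdot x,\qquad f=-(d^*d+\chi)^{-1}\gamma(x).
\end{equation}
\end{prop}

\begin{proof}
The transformation $e^{if}$ subtracts $df$ from $a$ and adds $f$ to $\arg z$. Hence
\begin{equation}\label{affine}
\gamma(e^{if}\cdot x)=\gamma(x)+(d^*d+\chi)f .
\end{equation}
By Lemma \ref{log}, it remains to show that $d^*d+\chi:L^2_{l+1}\to L^2_{l-1}$ is invertible. Take a compact connected domain which contains $\{\chi\ne1\}$ and a nonempty open set where $\chi=1$. The Poincar\'e inequality on this domain gives
\begin{equation}\label{coercive}
\int_{X^+}|df|^2+\chi f^2\ \ge\ c\|f\|_{L^2_1}^2
\end{equation}
for some $c>0$. Now apply the Lax--Milgram theorem and elliptic regularity.
\end{proof}

Set
\begin{equation}\label{mu}
\mu=(\F,\gamma):U\to W,\qquad L=Q_0,\qquad C=\mu-L .
\end{equation}

\begin{cor}\label{admissible}
The set $\mu^{-1}(0)$ is compact. The map $C$ is smooth, and $\cD_xC$ is a bundle map of class $L^2_l$, depending continuously on $x$ in that norm. In particular $\cD_xC:V\to W$ is compact.
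\end{cor}

\begin{proof}
The zero set is the image of $\M$ under \eqref{retraction}. Write $z=z(x)$. Adding a small vector $(b,\psi)$ to $x$ changes $\arg z$ by $\Imag\log(1+z^{-1}\langle\psi,\Phi_0\rangle)$, which is a convergent power series in $L^2_l(E_T)$. Thus $\gamma$ is smooth, and
\[
(\cD_x\gamma-\delta_0^*)(b,\psi)=\Imag\bigl((\chi z^{-1}-1)\langle\psi,\Phi_0\rangle\bigr).
\]
The coefficient $\chi z^{-1}-1$ lies in $L^2_l$ and depends continuously on $x$. The other component of $\cD_xC$ is $\cD_x\F-\cD_0\F$. Compactness follows from Lemma \ref{sobolev}(2).
\end{proof}

\subsection{Finite dimensional approximation}

In this subsection $V$ and $W$ are arbitrary separable real Hilbert spaces.

\begin{defn}
A map $\mu=L+C$ from an open subset of $V$ to $W$ is \emph{admissible} if $L$ is linear Fredholm, $C$ is $C^1$ with compact derivative at each point, and $\mu^{-1}(0)$ is compact.

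An \emph{admissible homotopy} is a family $\mu_s=L_s+C_s$ of such maps, defined on an open subset of $[0,1]\times V$, for which $L_s$, $C_s(x)$ and $\cD_xC_s$ are norm continuous in $(s,x)$ and the total zero set is compact.
\end{defn}

The map \eqref{mu} is admissible, by Theorem \ref{KM}(1) and Corollary \ref{admissible}. The following lemma takes the place of the compactness of $C$. It applies in particular to a single admissible map.

\begin{lem}\label{key}
Let $Z$ be the total zero set of an admissible homotopy, and let $M\ge1$. There is a closed bounded neighborhood $N$ of $Z$ in $[0,1]\times V$, contained in the domain, with the following property. Suppose that operators $P_n$ on $W$ of norm at most $M$ converge strongly to $1$, and that $(s_n,x_n)\in N$ satisfy
\[
L_{s_n}x_n+P_nC_{s_n}(x_n)=0 .
\]
Then a subsequence of $(s_n,x_n)$ converges to a point of $Z$.
\end{lem}

\begin{proof}
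The property passes to finite unions, so it suffices to find such a neighborhood of each $(s_0,x_0)\in Z$. Let $\Pi$ be the orthogonal projection onto $\ker L_{s_0}$, and let $K=\cD_{x_0}C_{s_0}$. Both are compact operators. There are $c>0$, a closed interval $I$ and a closed ball $B$ such that $N=I\times B$ is a neighborhood of $(s_0,x_0)$ in the domain and
\[
c\|v\|\le\|L_sv\|+\|\Pi v\|,\qquad \|\cD_xC_s-K\|\le\frac{c}{2M}
\]
for all $(s,x)\in N$ and $v\in V$.

Pass to a subsequence with $s_n\to s$ and with $x_n$ converging weakly to some $x\in B$. Put
\[
v_n=x_n-x,\qquad w_n=L_{s_n}v_n,\qquad y_n=L_{s_n}x+P_nC_{s_n}(x).
\]
Then $v_n$ and $w_n$ tend weakly to $0$, while $Kv_n\to0$, $\Pi v_n\to0$ and $y_n\to\mu_s(x)$ in norm. The equation and the mean value inequality give
\[
\|w_n+y_n\|=\bigl\|P_n\bigl(C_{s_n}(x_n)-C_{s_n}(x)\bigr)\bigr\|
\le\frac c2\|v_n\|+o(1)\le\frac12\|w_n\|+o(1).
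\]
Since $\langle w_n,y_n\rangle\to0$, squaring yields $\frac34\|w_n\|^2+\|y_n\|^2\to0$. Hence $v_n\to0$ and $\mu_s(x)=0$.
\end{proof}

We recall the collapse construction. Let $E$ and $F$ be finite dimensional, let $\Omega\subset E$ be open, and let $h:\Omega\to F$ be continuous with compact zero set. Choose a continuous $\beta\ge0$, compactly supported in $\Omega$ and positive on $h^{-1}(0)$. Then $h/\beta$, set equal to $\infty$ outside $\{\beta>0\}$, is a based map $S^E\to S^F$ of one-point compactifications. Given an orientation of $\det E\otimes(\det F)^*$, it defines a class
\[
[h]\in\pi^{st}_{\dim E-\dim F}(S^0).
\]
The functions $\beta$ form a convex set, so $[h]$ does not depend on $\beta$. It is unchanged by shrinking $\Omega$ around the zero set, by homotopies with compact total zero set, and by taking the product with a linear isomorphism. If $\dim E=\dim F$, it is the Brouwer degree of $h$ over $0$.

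Now let $\mu=L+C$ be admissible, with zero set $Z$, and orient $\det L$. Choose finite rank operators $P_n$ on $W$ converging strongly to $1$, for example orthogonal projections. They are uniformly bounded, so Lemma \ref{key} provides a neighborhood $N\subset V$ of $Z$. Choose finite dimensional subspaces $W_n\supset\im P_n$ with $W_n+\im L=W$, and put $V_n=L^{-1}(W_n)$. Then $\dim V_n-\dim W_n$ is the index of $L$, and $\det V_n\otimes(\det W_n)^*\cong\det L$. The finite dimensional approximation of $\mu$ is
\[
h_n=L+P_nC:\ V_n\cap\Int N\longrightarrow W_n .
\]

\begin{prop}\label{class}
For large $n$ the zero set of $h_n$ is compact, and $[\mu]:=[h_n]$ is independent of $n$ and of the choices of $P_n$, $N$ and $W_n$. The class $[\mu]$ is unchanged by shrinking the domain around $Z$. It is also unchanged by admissible homotopies, when the orientation of $\det L_s$ is carried along continuously.
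\end{prop}

\begin{proof}
The zeros of $L+P_nC$ in $N$ lie in $V_n$ and form a closed bounded set. By Lemma \ref{key}, they lie in any given neighborhood of $Z$ once $n$ is large. This proves compactness, and shows that for large $n$ neither $N$ nor the domain matters.

If $W_n$ is enlarged, the pair $(V_n,W_n)$ becomes $(V_n\oplus H,\,W_n\oplus LH)$ for some $H$ on which $L$ is injective. The homotopy
\[
(v,v')\longmapsto L(v+v')+P_nC(v+\tau v'),\qquad \tau\in[0,1],
\]
is defined where $v+\tau v'\in\Int N$ and has constant zero set. It joins the new approximation to $h_n\times L|_H$. So $W_n$ does not matter.

Let $P'_m$ be a second sequence, possibly the same one, and choose $N$ for a common bound $M$. For all large $n$ and $m$ and all $\tau\in[0,1]$, the map
\[
L+\bigl((1-\tau)P_n+\tau P'_m\bigr)C
\]
has no zero on $\partial N$. Otherwise Lemma \ref{key}, applied to a sequence of these convex combinations, would give a point of $Z\cap\partial N$. Taking $W_n$ to contain the images of both $P_n$ and $P'_m$, we see that they define the same class.

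For an admissible homotopy, take $N\subset[0,1]\times V$ from Lemma \ref{key}, and choose $W_n$ with $W_n+\im L_s=W$ for all $s$. The spaces $L_s^{-1}(W_n)$ form a vector bundle over $[0,1]$. After trivializing it, $L_s+P_nC_s$ becomes a finite dimensional homotopy. For large $n$ its total zero set in $\Int N$ is compact.
\end{proof}

\subsection{The invariant}

We define
\[
\Psi(X,\xi,\s)=\pm[\mu]\in\pi^{st}_{d(\s)}(S^0),
\]
where $\mu$ is the map \eqref{mu}. The sign ambiguity is the choice of orientation of $\det L$.

\begin{prop}\label{independence}
The class $\Psi(X,\xi,\s)$ does not depend on $T$, $\chi$ or the data.
\end{prop}

\begin{proof}
Join two sets of data by a smooth path. The sets $U_T$ for the various $s$ form an open gauge invariant subset of $[0,1]\times V$, and these subsets increase to the whole space as $T\to\infty$. By Theorem \ref{KM}(2), one value of $T$ works for all $s$. Use this $T$ and a fixed $\chi$.

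The maps $\mu_s$ have the required continuity, by Section \ref{geometry} and the formulas in the proof of Corollary \ref{admissible}. The map \eqref{retraction} is likewise continuous in $(s,x)$. It sends the parametrized moduli space onto the total zero set, which is therefore compact. So $\mu_s$ is an admissible homotopy.

For fixed data and fixed $T$, the same argument applies to the linear path between two choices of $\chi$. Finally, let $T\le T'$ be two allowed values, and take $\chi$ supported in $E_{T'}$. Then the map for $T$ is the restriction of the map for $T'$ to a neighborhood of its zero set.
\end{proof}

The construction is natural under isomorphisms of $(X,\xi,\s)$. By Gray's stability theorem, $\Psi$ is therefore also invariant under isotopies of $\xi$.

\section{Properties}

\subsection{Recovery of Kronheimer--Mrowka's invariant}

\begin{thm}\label{degree}
If $d(\s)=0$, the degree of $\Psi(X,\xi,\s)$ is $\pm\m(X,\xi,\s)$.
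\end{thm}

\begin{proof}
By Proposition \ref{independence} we may take $\eta$ generic. Orient the determinant line bundle over the affine space of compact perturbations of $L$. This space contains all the operators $Q_x$ and $\cD_x\mu$.

Let $\mu(x)=0$. We claim that $(1-\tau)Q_x+\tau\cD_x\mu$ is invertible for all $\tau\in[0,1]$. Write it as $(\cD_x\F,\ell_\tau)$. By \eqref{affine},
\[
\ell_\tau\delta_x=d^*d+(1-\tau)|\Phi|^2+\tau\chi .
\]
This operator is injective, and it is a compact perturbation of $d^*d+\chi$, so it is invertible. Thus $\ker\ell_\tau$ is a complement of $\im\delta_x$, and $\ell_\tau$ is onto. Since $\cD_x\F\circ\delta_x=0$, the pair $(\cD_x\F,\ell_\tau)$ is invertible exactly when $\cD_x\F$ induces an isomorphism on $V/\im\delta_x$. This condition does not involve $\tau$, and it holds for $\tau=0$. The claim follows. Consequently $\varepsilon(x)$ also compares the chosen and canonical orientations of $\det\cD_x\mu$.

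The zeros of $\mu$ are now isolated, hence finite in number, and $[\mu]$ is the sum of the classes of the restrictions of $\mu$ to small balls around them. On such a ball the maps
\[
y\longmapsto(1-s)\mu(y)+s\,\cD_x\mu(y-x),\qquad L_s=(1-s)L+s\,\cD_x\mu,
\]
vanish only at $x$, so they form an admissible homotopy. At $s=1$ the approximation is the restriction of an affine isomorphism, with linear part $\cD_x\mu$, to a neighborhood of its zero. Its degree is $\varepsilon(x)$. By Proposition \ref{slice} there is exactly one zero for each point of $\M$, and the theorem follows.
\end{proof}

This completes the proof of Theorem \ref{main}. By \cite[Theorem 1.1]{KM97}, the canonical $\spinc$ structure $\s_\omega$ of a weak symplectic filling has $\m(X,\xi,\s_\omega)=\pm1$. We therefore recover the following result.

\begin{cor}[\cite{Iida}]\label{filling}
If $(X,\omega)$ is a weak symplectic filling of $(\partial X,\xi)$ and $H^1(X,\partial X;\R)=0$, then $\Psi(X,\xi,\s_\omega)$ generates $\pi^{st}_0(S^0)$. \qed
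\end{cor}

\subsection{Comparison with the weighted construction}

Nothing above depends on this subsection. Take $\eta=0$. Let $\sigma$ be a smooth extension of $t$ to $X^+$, and put $L^2_{k,\alpha}=e^{-\alpha\sigma}L^2_k$. Define $V_\alpha$ and $W_\alpha$ in the same way.

\begin{lem}\label{norms}
Let $(V',W')$ be either the pair obtained from $(V,W)$ by raising $l$ by one, or the pair $(V_\alpha,W_\alpha)$ with $\alpha>0$ small. Then the restriction $\mu':U\cap V'\to W'$ of $\mu$ is admissible, and $[\mu']=\pm[\mu]$.
\end{lem}

\begin{proof}
The operator $L:V'\to W'$ is Fredholm of index $d(\s)$. In the first case this is Theorem \ref{KM}(1). In the second it holds because $e^{\alpha\sigma}Le^{-\alpha\sigma}=L+O(\alpha)$.

By Lemma \ref{sobolev}(2), a bundle map $m$ of class $L^2_l$ is a compact operator $V'\to W'$ of norm $O(\|m\|_{L^2_l})$. So $L+m$ has the same index on both pairs. The dense inclusions induce an injection of kernels and a surjection of cokernels, and both must then be bijective. Hence, for $v\in V$,
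\begin{equation}\label{regularity}
(L+m)v\in W'\ \Longrightarrow\ v\in V'.
\end{equation}
Far out on the cone, $C(x)$ is a power series in $x$ without constant or linear term. So for each $x\in U$ we can write $C(x)=mx+k$, with $m$ and $k$ of class $L^2_l$ and $k$ compactly supported. Thus $C$ maps $U\cap V'$ to $W'$, and by Corollary \ref{admissible} this restriction is $C^1$ with compact derivative. By \eqref{regularity}, the zero set $Z$ of $\mu$ lies in $V'$.

Next we choose finite rank operators $P_n:W\to W'$ converging strongly to $1$ on both $W$ and $W'$. On $W'$ write $\langle\cdot,\cdot\rangle_W=\langle R\,\cdot,\cdot\rangle_{W'}$, with $R$ bounded, positive and injective. The spectral subspaces of $R$ for the intervals $(2^{j-1},2^j]$, $j\in\Z$, are orthogonal for both inner products. Assemble an orthonormal basis of $W'$ from bases of these subspaces, and let $P_n$ project onto the first $n$ vectors. Then $\|P_nw\|_W\le\sqrt2\|w\|_W$, so $P_n$ extends to $W$ and has the required properties.

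Suppose that $(L+P_nC)(x_n)=0$ and that $x_n\to x\in Z$ in $V$. We claim that $x_n\to x$ in $V'$. By \eqref{regularity}, $v_n=x_n-x$ lies in $V'$. With $K=\cD_xC$ and $K_n=\int_0^1\cD_{x+\tau v_n}C\,d\tau$, we have
\[
(L+K)v_n=(K-P_nK_n)v_n+(1-P_n)C(x).
\]
Since $K_n\to K$ in $L^2_l$ and $K$ is compact, $K-P_nK_n\to0$ in the norm of operators $V'\to W'$. The last term tends to $0$ in $W'$. The claim now follows from the Fredholm estimate
\[
c\|v\|_{V'}\le\|(L+K)v\|_{W'}+\|v\|_V .
\]
The same argument with $P_n=1$ shows that $Z$ is compact in $V'$. So $\mu'$ is admissible.

Finally, choose neighborhoods $N'\subset N$ as in Lemma \ref{key} for $\mu'$ and $\mu$, and use the same $W_n\subset W'$ for both. By \eqref{regularity}, the spaces $V_n$ agree as well. By Lemma \ref{key} and the claim, for large $n$ all zeros of $L+P_nC$ in $N$ lie in the $V'$-interior of $N'$. The two approximations are thus restrictions of one map to neighborhoods of the same zero set.
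\end{proof}

Put $d^{*,\alpha}=e^{-2\alpha\sigma}d^*e^{2\alpha\sigma}$. Up to the sign of the last component, the map used in \cite{Iida} is
\[
\mu_I=(\F,-d^{*,\alpha}a):V_\alpha\to W_\alpha,\qquad L_I=\cD_0\mu_I ,
\]
for small $\alpha>0$. It is shown there that $C_I=\mu_I-L_I$ is a compact map. The invariant is defined as the class of $L_I+P_nC_I$ on a large ball in $V_n$.

\begin{thm}\label{comparison}
The invariant defined in \cite{Iida} equals $\Psi(X,\xi,\s)$.
\end{thm}

\begin{proof}
On $U\cap V_\alpha$ consider
\[
\mu_s=(1-s)\mu+s\mu_I=(\F,\gamma_s),\qquad L_s=(1-s)L+sL_I .
\]
We show that this is an admissible homotopy. As in \eqref{affine},
\[
\gamma_s(e^{if}\cdot x)=\gamma_s(x)+\Delta_sf,\qquad
\Delta_s=(1-s)(d^*d+\chi)+s\,d^{*,\alpha}d .
\]
The form $\langle\Delta_sf,f\rangle_{L^2_{0,\alpha}}$ is coercive on $L^2_{1,\alpha}$. It suffices to check this for $s=0$ and $s=1$. For $s=0$ it follows from \eqref{coercive}, since $\alpha$ is small. For $s=1$, put $w=e^{2\alpha t}t^3$. On each ray of the cone, a compactly supported $f$ satisfies
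\[
2\alpha\int_1^\infty f^2w\le\int_1^\infty f^2w'\le-2\int_1^\infty ff'w .
\]
Hence $\alpha\|f\|_{L^2_{0,\alpha}(E_1)}\le\|df\|_{L^2_{0,\alpha}(E_1)}$, and the Poincar\'e inequality deals with the compact part. So $\Delta_s:L^2_{l+1,\alpha}\to L^2_{l-1,\alpha}$ is invertible for every $s$.

The total zero set is therefore the image of the compact set $[0,1]\times\mu_0^{-1}(0)$ under the continuous map $(s,x)\mapsto(s,e^{if}\cdot x)$, where $f=-\Delta_s^{-1}\gamma_s(x)$.

To see that $L_s$ is Fredholm, use $\cD_0\gamma\circ\delta_0=\Delta_0$ to split $V_\alpha=\ker\cD_0\gamma\oplus\im\delta_0$. The operator $f\mapsto\cD_0\F(\delta_0f)=(0,ifD^+_{A_0}\Phi_0)$ is compact. Modulo compact operators, $L_s$ is thus block triangular, with diagonal blocks $\cD_0\F|_{\ker\cD_0\gamma}$ and $\Delta_s$. The second block is invertible. The first is independent of $s$, and it is Fredholm because $L_0$ is.

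Proposition \ref{class} and Lemma \ref{norms} now give $\Psi(X,\xi,\s)=\pm[\mu_I]$, since all zeros of $\mu_I$ lie in $U$. Because $C_I$ is a compact map, the conclusion of Lemma \ref{key} for $\mu_I$ holds with $N$ any large closed ball. So $[\mu_I]$ is the class defined in \cite{Iida}.
\end{proof}

\end{document}
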